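\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\def\1{{\bf 1}}
\def\w{\omega}
\def\pf{\noindent{\bf Proof: \,}}

\begin{document}

\title[Finitely many indecomposable modules]{Vertex operator algebras with finitely many indecomposable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

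\begin{abstract}
In this paper, it is proved that a simple $C_2$-cofinite vertex operator algebra of CFT type with only finitely many indecomposable modules is rational. Examples show that simplicity cannot be omitted. This answers a question of Adamovi\'c and Milas.
\end{abstract}
\maketitle

\section{Introduction}

The chiral algebras of logarithmic conformal field theories have modules which are indecomposable but not irreducible. If such an algebra is a $C_2$-cofinite vertex operator algebra of CFT type, then its module category is equivalent to that of a finite dimensional associative algebra \cite{H1}. Rational vertex operator algebras correspond in this way to semisimple algebras. The next simplest associative algebras are those of finite representation type, which have only finitely many indecomposable modules.

Adamovi\'c and Milas asked whether there is an irrational vertex algebra with finitely many indecomposable modules (see the introduction of \cite{AM2}). The basic irrational $C_2$-cofinite examples are the triplet algebras \cite{AM1} and the even parts of the symplectic fermions \cite{A}. They have infinitely many indecomposable modules, as one sees from explicit descriptions of their module categories (see \cite{NT} for the triplet algebras). Such a description is not available in general.

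We answer the question in the setting of \cite{AM2}, that is, for $C_2$-cofinite vertex operator algebras of CFT type. Our main result is that a simple algebra of this kind is rational as soon as the block of the vacuum module contains only finitely many indecomposable modules (see Theorem \ref{main}). Neither self-duality nor rigidity of the module category is assumed. Consequently, every irrational simple algebra in this class, for instance the $W$-algebra recently studied in \cite{AV}, has infinitely many inequivalent indecomposable modules with the same character (see Corollary \ref{family}). On the other hand, for each $k\geq 1$ we construct an irrational algebra which is not simple and has exactly $12k$ indecomposable modules (see Theorem \ref{example}).

The proof compares lengths and categorical dimensions along almost split sequences, in the manner of Happel, Preiser and Ringel \cite{HPR}. It rests on McRae's theorem that the module category of a simple self-dual algebra is factorizable if it is rigid \cite{Mc2}. Two auxiliary results are needed to apply this theorem, and we prove both because we know no published reference. The first reduces the problem to the self-dual case by a shift of the conformal vector, an operation studied by Dong and Mason \cite{DM2}. The second is the rigidity predicted in \cite{H2}, for which we adapt the counting argument of Etingof and Penneys \cite{EP}.

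The remaining sections are arranged in the following way. Section 2 collects the known results that we use. Section 3 contains the proof of the main theorem, and Section 4 the construction of the examples.

\section{Preliminaries}

\subsection{Modules and trace functions}
We use the terminology of \cite{LL} and \cite{Z}. Let $(V,Y,\1,\w)$ be a vertex operator algebra over $\C$, and write $Y(v,z)=\sum_nv_nz^{-n-1}$ and $L(n)=\w_{n+1}$. We say that $V$ is of {\em CFT type} if $V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\1$. It is {\em $C_2$-cofinite} if the span $C_2(V)$ of the vectors $u_{-2}v$ has finite codimension, and {\em rational} if all its admissible modules are completely reducible. The contragredient of a module $X$ is denoted by $X'$, and $V$ is {\em self-dual} if $V\cong V'$. By \cite{Li}, a simple vertex operator algebra of CFT type is self-dual if and only if $L(1)V_1=0$.

Let $\cC(V)$ be the category of finitely generated weak $V$-modules. It does not depend on the conformal vector. By an {\em indecomposable module} we mean an indecomposable object of $\cC(V)$, and modules are counted up to isomorphism.

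\begin{theorem}[\cite{H1}, \cite{Mi1}]\label{finite}
Let $V$ be $C_2$-cofinite and of CFT type. Then $\cC(V)$ is the category of grading-restricted generalized $V$-modules. It is equivalent to the category of finite dimensional modules of a finite dimensional algebra.
\end{theorem}

In particular $\cC(V)$ is a direct sum of blocks, and we call the block containing $V$ the {\em vacuum block}. If $\cC(V)$ is semisimple, then $V$ is rational, since a module is the sum of its finitely generated submodules.

Let $V_{[m]}$ be the eigenspace with eigenvalue $m$ of
$$L[0]=L(0)+\sum_{n\geq1}\frac{(-1)^{n-1}}{n(n+1)}L(n).$$
Let $\cM=\C[E_4,E_6]$ be the ring of modular forms for $SL(2,\Z)$. We grade $\cM\otimes V$ by the sum of the modular weight and the $L[0]$-weight. For homogeneous $v\in V$ put $o(v)=v_{\wt v-1}$ and
$$Z(v)=\tr_Vo(v)q^{L(0)-c/24},$$
and extend $Z$ to $\cM\otimes V$ by $\cM$-linearity.

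\begin{theorem}[\cite{Z}, \cite{DLM}]\label{zhu}
If $V$ is $C_2$-cofinite, then $Z$ vanishes on a graded submodule $O_q(V)$ of $\cM\otimes V$ such that $(\cM\otimes V)/O_q(V)$ is a finitely generated $\cM$-module.
\end{theorem}

\subsection{Tensor categories}
Our reference for tensor categories is \cite{EGNO}. Part (1) of the next theorem is due to \cite{H1}, \cite{HLZ}, and part (2) can be found in \cite{ALSW}.

\begin{theorem}\label{tensor}
Let $V$ be $C_2$-cofinite and of CFT type.

(1) $\cC(V)$ is a braided monoidal category with unit $V$, whose product $\bt$ is right exact in each variable.

(2) There are isomorphisms $\Hom(W\bt X,V')\cong\Hom(W,X')$, natural in $W$ and $X$.
\end{theorem}

\begin{theorem}[\cite{Mc2}]\label{factorizable}
Let $V$ be simple, self-dual, $C_2$-cofinite and of CFT type. If $\cC(V)$ is rigid, then it is a factorizable finite ribbon category.
\end{theorem}

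We shall also pass to a fixed point subalgebra. Part (1) below was obtained in \cite{DM1}, \cite{Mi2}, and part (2) in \cite{Mc1}.

\begin{theorem}\label{orbifold}
Let $V$ be simple, $C_2$-cofinite and of CFT type, and let $G$ be a finite cyclic group of automorphisms of $V$.

(1) $V^G$ is simple and $C_2$-cofinite.

(2) Let $\Rep V$ be the category of modules of the algebra $V$ in $\cC(V^G)$. It is a direct sum over $g\in G$ of categories of $g$-twisted $V$-modules, the summand for $g=1$ being $\cC(V)$. The functor $X\mapsto V\bt X$ is an equivalence from $\cC(V^G)$ to the category $(\Rep V)^G$ of $G$-equivariant objects, with inverse $M\mapsto M^G$.
\end{theorem}

\subsection{Almost split sequences}\label{ar}
Let $\cC$ be a factorizable finite ribbon category over $\C$ which is not semisimple. Denote the length of an object $X$ by $\ell(X)$ and its categorical dimension by $d(X)$. The following facts are contained in Sections 4.2, 4.7 and Chapter 6 of \cite{EGNO}. For (F2) one uses that factorizable categories are unimodular \cite{ENO}.

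\smallskip
(F1) The function $d$ is additive on short exact sequences, is $1$ on the unit object, and vanishes on projective objects.

(F2) The projective cover of a simple object is also its injective hull.
\smallskip

Thus $\cC$ is the module category of a self-injective algebra whose Nakayama functor $\nu$ fixes every simple object up to isomorphism. We take the next facts from Chapters IV, V and VII of \cite{ARS}.

\smallskip
(F3) For each nonprojective indecomposable $X$ there is an almost split sequence $0\to\tau X\to E(X)\to X\to0$. It does not split, and every morphism to $X$ which is not a split epimorphism factors through $E(X)$.

(F4) The map $\tau$ permutes the nonprojective indecomposable objects, and $\tau X\cong\Omega^2\nu X$, where $\Omega$ denotes the kernel of the projective cover.

(F5) If $E^\circ(X)$ is obtained from $E(X)$ by deleting the projective summands, then $E^\circ(\tau X)\cong\tau E^\circ(X)$.

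\section{Simple vertex operator algebras of finite representation type}

In this section we show that a simple $C_2$-cofinite vertex operator algebra of CFT type is rational if its vacuum block has finitely many indecomposable modules (see Theorem \ref{main}).

\subsection{Change of the conformal vector}
Throughout this subsection $V$ is simple, $C_2$-cofinite and of CFT type. Put $T=L(-1)$, and let $\epsilon:V\to\C$ be the linear map with $\epsilon(\1)=1$ and $\epsilon(V_n)=0$ for $n>0$. For $u,v\in V$ set
$$g_z(u,v)=\epsilon(Y(u,z)v)\in\C[z^{-1}],\qquad g(u,v)=g_z(u,v)|_{z=1}.$$
For homogeneous vectors, $g_z(u,v)=g(u,v)z^{-\wt u-\wt v}$. Since $\epsilon\circ T=0$,
\begin{equation}\label{skew}
g_z(u,v)=g_{-z}(v,u),\qquad g_z(Tu,v)=\frac{d}{dz}g_z(u,v)=-g_z(u,Tv).
\end{equation}
If $v\neq0$, then the vectors $u_nv$ span a nonzero ideal, which contains $\1$. So the pairing $g_z$ is nondegenerate in the second variable, and by (\ref{skew}) also in the first. If $x\in V$ and $m\geq0$ satisfy $\epsilon\circ x_m=0$, then the commutator formula gives
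\begin{equation}\label{ward}
g(u,x_mv)+\sum_{j=0}^m\binom mj g(x_ju,v)=0.
\end{equation}

Define a symmetric bilinear form $B$ and a linear form $\kappa$ on $V_1$ by $a_1b=B(a,b)\1$ and $L(1)a=\kappa(a)\1$. Skew-symmetry shows that $a_0a=0$ and $a_0\w=0$ for $a\in V_1$.

\begin{lemma}\label{null}
If $a\in V_1$ and $B(a,V_1)=0$, then $\kappa(a)=0$.
\end{lemma}
\pf The operators $a_n$ commute with each other, since $a_ja=0$ for $j\geq0$. We also have $\epsilon\circ a_0=\epsilon\circ a_1=0$. Formula (\ref{ward}) for $m=0,1$ gives $g(u,a_0v)=g(a_1u,v)+g(u,a_1v)$. Hence, for homogeneous $u,v$ and $k>\wt u+\wt v$,
$$g(u,a_0^kv)=\sum_{j=0}^k\binom kj g(a_1^ju,a_1^{k-j}v)=0.$$
Finitely many functionals $g(u,\cdot)$ separate the points of $V_n$, so $a_0$ is nilpotent on $V_n$.

For $k\geq1$, the operator $o(a_{-1}^k\1)$ acts on $V_n$ as a finite sum of monomials $a_{n_1}\cdots a_{n_k}$ with $n_1+\cdots+n_k=0$. Such a monomial is either $a_0^k$ or has a factor $a_j$ with $j>0$. As the factors commute, it is nilpotent on $V_n$ in both cases. Therefore
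\begin{equation}\label{tracezero}
Z(a_{-1}^k\1)=0\qquad(k\geq1).
\end{equation}

Put $s=\kappa(a)/2$ and $u^m=(a_{-1}+s)^m\1$. For $n\geq1$ we have $[L(n),a_{-1}]=a_{n-1}+2s\delta_{n,1}$. It follows that $u^m\in V_{[m]}$, and $Z(u^m)=s^mZ(\1)$ by (\ref{tracezero}). Since $\cM$ is noetherian, Theorem \ref{zhu} provides an integer $m\geq1$ and modular forms $f_j$ of weight $j$ such that
$$u^m-\sum_{j=1}^mf_j\otimes u^{m-j}\in O_q(V).$$
Applying $Z$ and dividing by $Z(\1)$, we get $s^m=\sum_{j=1}^ms^{m-j}f_j$. Modular forms of different weights are linearly independent, so $s=0$.
\qed

\medskip
By Lemma \ref{null} there is $h\in V_1$ such that $\kappa(a)=2B(h,a)$ for all $a\in V_1$. Set
$$\eta=\w+Th,\qquad D=\eta_1=L(0)-h_0,\qquad K=\eta_2=L(1)-2h_1.$$
Then $\eta_0=T$ and $\epsilon\circ K=0$. Since $h_0\eta=0$, we have $\eta_1\eta=2\eta$. Moreover $\eta_3\eta\in\C\1$ and $\eta_n\eta=0$ for $n\geq4$, so that $\eta_2\eta=0$ by skew-symmetry. Hence the modes of $\eta$ satisfy the Virasoro relations.

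Let $V_{(\lambda)}$ be the generalized eigenspace of $D$ with eigenvalue $\lambda\in\C$, and let $N$ be the nilpotent part of $D$. The spaces $V_{(\lambda)}$ are graded by $L(0)$, and $N$ commutes with $L(0)$ and $K$. Since $h_0$ is a derivation,
\begin{equation}\label{grading}
u_nv\in V_{(\lambda+\mu-n-1)}\qquad(u\in V_{(\lambda)},\ v\in V_{(\mu)}).
\end{equation}
For such $u,v$ we thus have $g_z(u,v)=g(u,v)z^{-\lambda-\mu}$. Now (\ref{skew}), together with (\ref{ward}) for $x=\eta$ and $m=2$, gives
\begin{equation}\label{wardK}
g(u,Kv)+g\big((\lambda-\mu+2N+K)u,v\big)=0.
\end{equation}

\begin{lemma}\label{positive}
We have $V=\bigoplus_{\lambda\in\frac12\Z_{\geq0}}V_{(\lambda)}$ and $V_{(0)}=\C\1$. Each $V_{(\lambda)}$ is finite dimensional, and $N=0$.
\end{lemma}
\pf Let $v\in V_n\cap V_{(\mu)}$ be nonzero with $Kv=0$. Take the least $m$ with $g(V_m,v)\neq0$, and choose $\lambda$ such that $g(\cdot,v)$ is nonzero on $W=V_m\cap V_{(\lambda)}$. The two expressions for $g_z$ show that $\lambda+\mu=m+n$. By (\ref{wardK}) and the choice of $m$, the functional $g(\cdot,v)$ vanishes on $(\lambda-\mu+2N)W$. So this operator is not invertible on $W$, and $\lambda=\mu$. Hence $\mu=(m+n)/2\in\frac12\Z_{\geq0}$, and $\mu=0$ only if $v\in\C\1$.

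For an arbitrary nonzero $w\in V_n\cap V_{(\lambda)}$, apply this to the last nonzero vector $K^jw\in V_{(\lambda-j)}$. We obtain $\lambda\in\frac12\Z_{\geq0}$, and $w\in\C\1$ if $\lambda=0$. By (\ref{grading}), $V_{(\lambda)}\cap C_2(V)$ is spanned by vectors $u_{-2}v$ with $u\in V_{(\mu)}$ and $v\in V_{(\lambda-\mu-1)}$. Thus $\dim V_{(\lambda)}<\infty$ by induction on $\lambda$.

It remains to show that $N=0$. Put $F(u,v)=g(e^Ku,v)$ and fix $\lambda$. Apply (\ref{wardK}) to $K^ju/j!\in V_{(\lambda-j)}$ and sum over $j$. As $\sum_jjK^j/j!=Ke^K$, we get
\begin{equation}\label{wardF}
F\big((\lambda-\mu+2N)u,v\big)=-F(u,Kv)\qquad(u\in V_{(\lambda)},\ v\in V_{(\mu)}).
\end{equation}
For $\mu\neq\lambda$ the operator $\lambda-\mu+2N$ is invertible on $V_{(\lambda)}$ and on $NV_{(\lambda)}$. Induction on $\mu$ gives $F(V_{(\lambda)},V_{(\mu)})=0$ for $\mu<\lambda$. Then (\ref{wardF}) for $\mu=\lambda$ gives $F(NV_{(\lambda)},V_{(\lambda)})=0$, and a second induction gives $F(NV_{(\lambda)},V_{(\mu)})=0$ for all $\mu$.

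Let $u\in V_{(\lambda)}$ and $w=e^KNu$. We have shown that $g(w,T^kv)=0$ for all $v\in V$ and $k\geq0$. By (\ref{skew}), $g_z(w,v)$ and all its derivatives vanish at $z=1$, so $g_z(w,v)=0$. Hence $w=0$ and $Nu=0$.
\qed

\begin{proposition}\label{shift}
There is an automorphism $\sigma$ of $V$ with $\sigma^2=1$ such that its fixed point subalgebra $U$, with the conformal vector $\eta$, is a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type.
\end{proposition}
\pf By Lemma \ref{positive}, $h_0=L(0)-D$ is semisimple with eigenvalues in $\frac12\Z$. Since $h_0\w=0$, the map $\sigma=e^{2\pi ih_0}$ is an automorphism of $V$ with $\sigma^2=1$. Its fixed point subalgebra is $U=\bigoplus_{n\in\Z_{\geq0}}V_{(n)}$, so $(U,\eta)$ is a vertex operator algebra of CFT type. Simplicity and $C_2$-cofiniteness do not involve the conformal vector, and they follow from Theorem \ref{orbifold}(1). Finally $KV_{(1)}\subset V_{(0)}\cap\ker\epsilon=0$, so $(U,\eta)$ is self-dual.
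\qed

\subsection{Rigidity}
Etingof and Penneys \cite{EP} construct a dual of an object $X$ from a linear relation among $n!$ braids, assuming that the unit is a direct summand of a tensor product with $X$. We follow their idea. In our situation an epimorphism onto the unit is enough, because Theorem \ref{tensor}(2) allows us to finish by comparing lengths.

\begin{proposition}\label{rigid}
Let $U$ be simple, self-dual, $C_2$-cofinite and of CFT type. Then $\cC(U)$ is rigid.
\end{proposition}
\pf We suppress the associativity and unit isomorphisms and denote the braiding by $c$. Fix an object $X\neq0$, and let $e:X'\bt X\to U$ correspond to $1_{X'}$ under Theorem \ref{tensor}(2). Then $e\circ(f\bt1)\neq0$ for every nonzero morphism $f$ to $X'$, and $e\circ(1\bt f)\neq0$ for every nonzero morphism $f$ to $X$.

Set $H=(X\bt X')'$. Using Theorem \ref{tensor}(2) twice and $X''\cong X$, we obtain isomorphisms
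\begin{equation}\label{inner}
\Hom(W,H)\cong\Hom(W\bt X,X)
\end{equation}
which are natural in $W$. Let $u:U\to H$ correspond to $1_X$, and let $m:X\bt X'\to H$ correspond to $1_X\bt e$. We first prove that
\begin{equation}\label{claim}
\im u\subset\im m.
\end{equation}

Define $e_n:X'^{\bt n}\bt X^{\bt n}\to U$ by $e_0=1_U$ and $e_n=e\circ(1\bt e_{n-1}\bt1)$. The braid group $B_n$, with generators $s_1,\dots,s_{n-1}$, acts on $X^{\bt n}$. We regard $B_{n-1}$ as the subgroup acting on the first $n-1$ factors. For $\varphi\in\C[B_n]$ put $p_n(\varphi)=e_n\circ(1\bt\varphi)$. Naturality of the braiding with respect to $e$ gives
\begin{gather}
(e\bt1_X)(1_{X'}\bt c_{X,X})=(1_X\bt e)(c_{X,X'}^{-1}\bt1_X),\label{cross}\\
e_2(1\bt1\bt c_{X,X})=(e\bt e)(1\bt c_{X,X'}^{-1}\bt1)=e_2(c_{X',X'}\bt1\bt1).\notag
\end{gather}
By the second line, for each $b\in B_n$ there is an automorphism $b^\dagger$ of $X'^{\bt n}$ such that
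\begin{equation}\label{transpose}
e_n\circ(1\bt b)=e_n\circ(b^\dagger\bt1).
\end{equation}
In particular $p_n(\varphi)=0$ implies $p_n(b\varphi)=0$.

In $B_n$ put $\gamma_j=s_js_{j+1}\cdots s_{n-1}$ for $j<n$ and $\gamma_n=1$. Let $\Sigma_1=\{1\}$ and $\Sigma_n=\{\gamma_jb\mid1\leq j\leq n,\ b\in\Sigma_{n-1}\}$, a set of $n!$ braids. Since $\bt$ is right exact and there are finitely many simple objects, there is a constant $C$ with $\ell(W_1\bt W_2)\leq C\ell(W_1)\ell(W_2)$. So $\dim\Hom(X'^{\bt n}\bt X^{\bt n},U)$ grows at most exponentially with $n$. Hence there is a least $n$ for which the morphisms $p_n(b)$, $b\in\Sigma_n$, are linearly dependent, and $n\geq2$ as $e\neq0$.

Write a dependence relation as $\sum_{j=1}^kp_n(\gamma_jA_j)=0$, where the $A_j$ are linear combinations of elements of $\Sigma_{n-1}$ and $A_k\neq0$. Then $p_{n-1}(A_k)\neq0$ by the choice of $n$. For $j<k$, the relations $\gamma_js_i=s_{i+1}\gamma_j$ $(j\leq i\leq n-2)$ give
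$$\gamma_k^{-1}\gamma_j=\gamma_j(s_{k-1}\cdots s_{n-2})^{-1}\in B_{n-1}s_{n-1}B_{n-1}.$$
Multiplying the relation by $\gamma_k^{-1}$, we get $p_n(A_k+\psi)=0$, where $\psi$ is a linear combination of elements of $B_{n-1}s_{n-1}B_{n-1}$.

Let $W=X'^{\bt(n-1)}\bt X^{\bt(n-1)}$, and for $\varphi\in\C[B_n]$ put
$$\widehat\varphi=(e_{n-1}\bt1_X)\circ(1\bt\varphi):W\bt X\to X.$$
Since $p_n(\varphi)=e\circ(1_{X'}\bt\widehat\varphi)$, we have $\widehat{A_k}+\widehat\psi=0$. Clearly $\widehat{A_k}=p_{n-1}(A_k)\bt1_X$. For $b_1,b_2\in B_{n-1}$, formulas (\ref{transpose}) and (\ref{cross}) show that
$$\widehat{b_1s_{n-1}b_2}=(1_X\bt e)\circ(\rho\bt1_X),\qquad
\rho=c_{X,X'}^{-1}(1\bt e_{n-2}\bt1)(b_1^\dagger\bt b_2).$$
Under (\ref{inner}) these morphisms correspond to $u\circ p_{n-1}(A_k)$ and $m\circ\rho$, respectively. So $u\circ p_{n-1}(A_k)$ factors through $m$. As $U$ is simple, $p_{n-1}(A_k)$ is surjective, and (\ref{claim}) follows.

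Let $\alpha:H\bt X\to X$ correspond to $1_H$, and let $\beta:H\bt H\to H$ correspond to $\alpha\circ(1_H\bt\alpha)$. Then
$$\beta\circ(1_H\bt u)=1_H,\qquad\beta\circ(1_H\bt m)=m\circ(\alpha\bt1_{X'}),$$
because under (\ref{inner}) both sides of the first equality become $\alpha$, and both sides of the second become $\alpha\bt e$. By (\ref{claim}) and right exactness, the image of $1_H\bt u$ lies in that of $1_H\bt m$. Hence $m$ is surjective. Since $\ell(H)=\ell(X\bt X')$, it is an isomorphism.

Put $i=m^{-1}u:U\to X\bt X'$. The equality $mi=u$ means that $(1_X\bt e)(i\bt1_X)=1_X$. The morphism $\zeta=(e\bt1_{X'})(1_{X'}\bt i)$ then satisfies $e\circ(\zeta\bt1_X)=e$, so $\zeta=1_{X'}$. Thus $X'$ is a left dual of $X$. In a braided category it is also a right dual.
\qed

\subsection{Factorizable categories of finite representation type}
The next result is the reason why finite representation type forces rationality.

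\begin{theorem}\label{category}
Let $\cC$ be a factorizable finite ribbon category over $\C$. If the block of the unit object has only finitely many indecomposable objects, then $\cC$ is semisimple.
\end{theorem}
\pf Suppose that $\cC$ is not semisimple, and use the notation of Section \ref{ar}. Let $\mathcal I$ be the finite set of nonprojective indecomposable objects in the block. By (F1) it contains the unit. For $X\in\mathcal I$, the objects $\nu X$ and $X$ have the same composition factors, while $\Omega$ changes the sign of $d$. So $d(\tau X)=d(X)$ by (F4), and
\begin{equation}\label{additive}
d(E^\circ(X))=d(E(X))=2d(X).
\end{equation}

Choose $r\geq1$ such that $\tau^r$ is the identity on $\mathcal I$. For a direct sum $W$ of objects of $\mathcal I$, put $\bar\ell(W)=\sum_{j=0}^{r-1}\ell(\tau^jW)$. By (F5) and (F3),
\begin{equation}\label{subadditive}
\bar\ell(E^\circ(X))=\sum_{j=0}^{r-1}\ell(E^\circ(\tau^jX))\leq\sum_{j=0}^{r-1}\ell(E(\tau^jX))=2\bar\ell(X).
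\end{equation}
Equality is possible only if $E(X)$ has no nonzero projective summand.

Let $\delta$ be the maximum of $|d(X)|/\bar\ell(X)$ on $\mathcal I$, and let $\cS\subset\mathcal I$ be the set where it is attained. The unit object shows that $\delta>0$. For $X\in\cS$, formulas (\ref{additive}) and (\ref{subadditive}) give
$$2\delta\bar\ell(X)=|d(E^\circ(X))|\leq\delta\bar\ell(E^\circ(X))\leq2\delta\bar\ell(X).$$
Both inequalities are equalities. Therefore every indecomposable summand of $E(X)$ belongs to $\cS$.

Take $X_0\in\cS$ and a nonzero morphism $\pi_0:P\to X_0$ with $P$ projective. We construct objects $X_n\in\cS$, nonisomorphisms $f_n:X_n\to X_{n-1}$ and morphisms $\pi_n:P\to X_n$ with $f_1\cdots f_n\pi_n\neq0$. Assume this has been done up to $n$. As $X_n$ is not projective, $\pi_n$ is not a split epimorphism, so it factors through $E(X_n)$. Hence $\pi_n$ is a sum of composites $P\to W\to X_n$, where $W$ runs over the indecomposable summands of $E(X_n)$. None of the maps $W\to X_n$ is an isomorphism, since the almost split sequence does not split. One of the composites is not annihilated by $f_1\cdots f_n$, and it defines $X_{n+1}$, $f_{n+1}$ and $\pi_{n+1}$.

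All the $f_n$ lie in the radical of the finite dimensional algebra $\End(\bigoplus_{X\in\cS}X)$. This radical is nilpotent, which contradicts $f_1\cdots f_n\neq0$ for large $n$.
\qed

\subsection{The main theorem}
We can now combine the three preceding subsections.

\begin{theorem}\label{main}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra of CFT type. If the vacuum block of $V$ has only finitely many indecomposable modules, then $V$ is rational.
\end{theorem}
\pf Let $\sigma$, $U$ and $\eta$ be as in Proposition \ref{shift}. Apply Theorem \ref{orbifold}(2) to $G=\langle\sigma\rangle$, using the original conformal vector $\w$. The vacuum block $\cB$ of $V$ is a direct summand of $\Rep V$. It is stable under $G$, because $G$ fixes the isomorphism class of $V$. So the equivariant objects lying in $\cB$ form a direct summand of $(\Rep V)^G\cong\cC(U)$, and this summand contains $U$.

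It follows that $V\bt X\in\cB$ for every $X$ in the vacuum block of $U$. Moreover $X\cong(V\bt X)^G$ is a direct summand of the $U$-module $V\bt X$. By the Krull--Schmidt theorem, an indecomposable $X$ in this block is a summand of the restriction of an indecomposable object of $\cB$. There are finitely many such objects, and each has finite length over $U$. Hence the vacuum block of $U$ has finitely many indecomposable modules.

This property of the abelian category $\cC(U)$ does not depend on the conformal vector. We now give $\cC(U)$ the tensor structure belonging to $(U,\eta)$. By Propositions \ref{shift}, \ref{rigid} and Theorem \ref{factorizable}, it is a factorizable finite ribbon category. By Theorem \ref{category} it is semisimple, and so is $(\Rep V)^G$.

Finally, let $M\in\cC(V)$, and let $\widetilde M$ be the equivariant object given by the direct sum of the $G$-conjugates of $M$. The socle of the $V$-module $\widetilde M$ is $G$-stable, so it has a complement. This complement has zero socle and finite length, and is therefore zero. Thus $M$ is semisimple, and $V$ is rational.
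\qed

\begin{corollary}\label{family}
Let $V$ be an irrational simple $C_2$-cofinite vertex operator algebra of CFT type. For infinitely many $n$, the vacuum block of $V$ contains infinitely many inequivalent indecomposable modules of length $n$ with the same character.
\end{corollary}
\pf By Theorems \ref{finite} and \ref{main}, the vacuum block is the module category of a finite dimensional complex algebra of infinite representation type. By the second Brauer--Thrall theorem \cite{B}, there are infinitely many $n$ for which it has infinitely many indecomposable objects of length $n$. For fixed $n$ there are only finitely many possibilities for the composition factors.
\qed

\section{Irrational vertex operator algebras of finite representation type}

In this section we show that Theorem \ref{main} fails for algebras which are not simple. We use the following facts about the vertex operator algebra of a positive definite even lattice $Q$ with dual lattice $Q^\circ$ (see \cite{D}, \cite{DL}, \cite{ABD}). The category $\cC(V_Q)$ is semisimple. Its simple objects are the modules $V_{Q+\lambda}$ with $\lambda\in Q^\circ/Q$, and these are $C_2$-cofinite. The space of intertwining operators of type $\binom{V_{Q+\gamma}}{V_{Q+\mu}\ V_{Q+\lambda}}$ is one dimensional if $\gamma\equiv\mu+\lambda$ modulo $Q$, and zero otherwise. For $\lambda,\mu\in Q^\circ$, the powers of $z$ in such an operator lie in $\langle\mu,\lambda\rangle+\Z$.

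Let $k\geq1$, and let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2k$. Regard $R=\C[t]/(t^2)$ as a commutative vertex algebra concentrated in weight zero, and consider the vertex operator subalgebra
$$V(k)=V_{2L}\oplus tV_{2L+\alpha}\subset V_L\otimes R.$$

\begin{theorem}\label{example}
The vertex operator algebra $V(k)$ is $C_2$-cofinite, of CFT type and irrational. It has exactly $12k$ indecomposable modules.
\end{theorem}
\pf The lowest weight of $V_{2L+\alpha}$ is $k$, so $V(k)$ is of CFT type. It is $C_2$-cofinite because both summands are $C_2$-cofinite $V_{2L}$-modules.

The group $\Gamma=(2L)^\circ/2L$ has order $8k$, and its subgroup $\Gamma_0=L^\circ/2L$ has order $4k$. For $\lambda\in\Gamma$, the space $S_\lambda=V_{2L+\lambda}$ is an irreducible $V(k)$-module on which the ideal $tV_{2L+\alpha}$ acts as zero. For $\lambda\in\Gamma_0$, the space
$$P_\lambda=V_{2L+\lambda}\oplus tV_{2L+\lambda+\alpha}\subset V_{L+\lambda}\otimes R$$
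is a $V(k)$-module. Since $V_L$ is simple, $Y(v,z)w\neq0$ for all nonzero $v\in V_L$ and $w\in V_{L+\lambda}$ (Proposition 11.9 of \cite{DL}). So $P_\lambda$ is a nonsplit extension of $S_\lambda$ by $S_{\lambda+\alpha}$, and $V(k)$ is irrational. The $12k$ modules $S_\lambda$ and $P_\lambda$ are indecomposable and pairwise inequivalent.

Now let $M\in\cC(V(k))$. As a $V_{2L}$-module,
$$M=\bigoplus_{\lambda\in\Gamma}W_\lambda\otimes V_{2L+\lambda}$$
with finite dimensional spaces $W_\lambda$. The action of $tV_{2L+\alpha}$ is an intertwining operator with integral powers of $z$. It vanishes on the summands with $\lambda\notin\Gamma_0$, for which $\langle\alpha,\lambda\rangle\notin\Z$. For $\lambda\in\Gamma_0$ there is a linear map $f_\lambda:W_\lambda\to W_{\lambda+\alpha}$ such that
$$Y_M(tv,z)(x\otimes w)=f_\lambda(x)\otimes Y_{V_{L+\lambda}}(v,z)w$$
for $v\in V_{2L+\alpha}$, $x\in W_\lambda$ and $w\in V_{2L+\lambda}$.

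Since $t^2=0$, weak associativity gives $Y_M(tu,z_1)Y_M(tv,z_2)=0$ for $u,v\in V_{2L+\alpha}$. The corresponding products on $V_{L+\lambda}$ are nonzero when $u,v\neq0$. Hence $f_{\lambda+\alpha}f_\lambda=0$. For $\lambda\in\Gamma_0$ we can therefore write
$$W_\lambda=\im f_{\lambda+\alpha}\oplus W_\lambda^1\oplus W_\lambda^2,\qquad\ker f_\lambda=\im f_{\lambda+\alpha}\oplus W_\lambda^1.$$
Put $W^1_\lambda=W_\lambda$ for $\lambda\notin\Gamma_0$. Then
$$M\cong\bigoplus_{\lambda\in\Gamma}W^1_\lambda\otimes S_\lambda\ \oplus\bigoplus_{\lambda\in\Gamma_0}W^2_\lambda\otimes P_\lambda,$$
so there are no other indecomposable modules.
\qed

\end{document}
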